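\documentclass[10pt]{article}
\usepackage[left=1.91cm,right=1.91cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\be}{\mathbf e}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{On finite time blow-up of 1D Schr\"odinger map flows\\ into symplectic manifolds}}
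\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hamiltonian flow of the Dirichlet energy on loops in a symplectic manifold equipped with a Riemannian metric. The energy is coercive and subcritical, and for K\"ahler targets the flow is globally regular, as conjectured by Ding and proved by Wang and Zhou. We show that global regularity fails for general metrics. (i) Every $C^\infty$ neighborhood of the flat K\"ahler metric of $\C^d$, $d\ge4$, contains a metric for which arbitrarily small smooth data blow up in finite time. (ii) The solutions keep a small Lipschitz norm, and a positive amount of their energy reaches infinite frequency at the blow-up time. (iii) Every symplectic manifold of dimension at least eight carries such a metric. The singularity is produced by an infinite chain of resonant three-wave interactions.
\end{abstract}

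\section{Introduction}

Let $(\mathcal N,\omega)$ be a symplectic manifold with a Riemannian metric $g$, and define the bundle automorphism $J$ by $g(X,Y)=\omega(X,JY)$. Let $\T=\R/2\pi\Z$. The Hamiltonian flow of the Dirichlet energy
\[
E(u)=\frac12\int_{\T}g(\partial_xu,\partial_xu)\,dx
\]
on the space of loops $u:\T\to\mathcal N$ is the 1D Schr\"odinger map flow (SMF)
\begin{align}\label{smf}
\begin{cases}
\partial_tu=J\nabla_x\partial_xu,\\
u|_{t=0}=u_0,
\end{cases}
\end{align}
where $\nabla$ is the Levi-Civita connection. The metric is called compatible if $J^2=-1$, and K\"ahler if moreover $\nabla J=0$. For every $g$, (\ref{smf}) is a quasilinear Schr\"odinger system with nondegenerate dispersion. It conserves $E$, which controls $\dot H^1$, whereas its scaling critical space is $\dot H^{1/2}$.

Let us review what is known about global regularity. Ding--Wang \cite{dw1} introduced the flow for symplectic targets with a compatible metric. Local solutions were constructed by Ding--Wang \cite{dw2} and McGahagan \cite{mc} for K\"ahler targets, and by Chihara \cite{ch} for almost Hermitian targets. Ding \cite{ding} conjectured that the 1D flow into a compact K\"ahler manifold is always global. Following the work of Chang--Shatah--Uhlenbeck \cite{csu}, Rodnianski--Rubinstein--Staffilani \cite{rrs} proved this for maps from the line, and for maps from the circle into surfaces. Wang--Zhou \cite{wz} completed the proof: (\ref{smf}) is globally regular for every complete K\"ahler target of bounded geometry. The blow-up solutions of Merle--Rapha\"el--Rodnianski \cite{mrr} and Perelman \cite{pe} live in two space dimensions, where the energy is critical.

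A general expectation in nonlinear evolution equations is that a coercive subcritical conservation law prevents singularities, see e.g. Klainerman \cite{kl}. It suggests that the Wang--Zhou theorem should hold for all metrics, or at least for small data and metrics near a K\"ahler one. The purpose of this paper is to answer this question in the negative.

The question also belongs to the study of energy cascades on tori. Colliander--Keel--Staffilani--Takaoka--Tao \cite{ckstt} obtained arbitrarily large finite growth of Sobolev norms for the cubic NLS on $\T^2$; see Chen \cite{chen} for infinite cascades. For quasilinear equations, finite growth was obtained by Maspero--Murgante \cite{mm} for a fractional NLS on $\T$, and by Cacchi\`o--Giuliani--Iandoli--Scandone \cite{cgis} for an NLS on $\T^2$. The authors of \cite{cgis} point out that, for their scalar equation, even instability is open in one dimension. Finite time singularities are known for some fully resonant Hamiltonian systems, see Biasi--G\'erard \cite{bg}, for a forced Kirchhoff equation, see Ghisi--Gobbino \cite{gg}, and for the mass critical focusing Calogero--Sutherland derivative NLS above its mass threshold, see Chen--Lenzmann \cite{cl}. We have not found in the literature an example of blow-up for a 1D Hamiltonian Schr\"odinger system with nondegenerate dispersion and coercive subcritical energy.

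We equip $\C^d$ with the Euclidean metric $g_e(X,Y)=\langle X,Y\rangle=\Re\sum X_\alpha\overline{Y_\alpha}$ and the symplectic form $\omega(X,Y)=\langle iX,Y\rangle$. For $g=g_e$, (\ref{smf}) is the free equation $i\partial_tu+\partial_x^2u=0$. All solutions below stay in a compact subset of one coordinate chart, and their norms are taken in that chart.

\begin{Definition}\label{def}
We say that a smooth solution $u$ of (\ref{smf}) on $[0,T)\times\T$, $T<\infty$, blows up by cascade if
\begin{itemize}
\item[(a)] $\partial_xu$ is bounded on $[0,T)\times\T$;
\item[(b)] as $t\to T$, $u(t)$ converges uniformly to a smooth loop $u_*$ with $E(u_*)<E(u_0)$;
\item[(c)] for each $\sigma>1$ there is $c>0$ such that $\|u(t)\|_{H^\sigma}\ge c\,e^{c/(T-t)}$ for $t$ near $T$.
\end{itemize}
\end{Definition}

Smooth solutions of (\ref{smf}) are unique for every metric, see Appendix A. So the datum of such a solution has no smooth evolution on $[0,T]$. We can now state the results.

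\begin{Theorem}\label{T1}
Let $d\ge4$, $s\in\mathbb N$ and $\epsilon_*>0$. There exists a smooth Riemannian metric $g$ on $\C^d$ with
\[
\|g-g_e\|_{C^s}\le\epsilon_*,\qquad g=g_e\ \text{ on }\{|u|\ge\epsilon_*\},
\]
and a sequence of trigonometric polynomials $u_0^{(n)}\to0$ in $C^\infty(\T;\C^d)$, such that the solution $u^{(n)}$ of (\ref{smf}) with datum $u^{(n)}_0$ blows up by cascade at a finite time $T_n$. Moreover,
\[
\lim_{n\to\infty}\ \sup_{0\le t<T_n}\|u^{(n)}(t)\|_{W^{1,\infty}}=0 .
\]
\end{Theorem}

\begin{Theorem}\label{T2}
Let $(\mathcal N,\omega)$ be a symplectic manifold of dimension at least $8$. Let $g_0$ be a compatible metric, $Q\in\mathcal N$, and $\mathcal V$ a neighborhood of $Q$. There exists a smooth metric $g$, equal to $g_0$ outside $\mathcal V$, and a sequence of smooth loops converging to $Q$ in $C^\infty$, whose evolutions under (\ref{smf}) blow up by cascade. Given $0<\sigma<1$, the metric $g$ can be taken arbitrarily close to $g_0$
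\begin{itemize}
\item in $C^{0,\sigma}$ in general;
\item in $C^{1,\sigma}$, if $g_0$ is K\"ahler near $Q$;
\item in $C^\infty$, if $g_0$ is K\"ahler and flat near $Q$.
\end{itemize}
\end{Theorem}

\begin{remark}
By \cite{wz}, all smooth solutions with a compact K\"ahler target are global. Theorem \ref{T2} shows that, in complex dimension at least four, this property is not stable under perturbation of the metric, even for small data. For a flat K\"ahler torus it is unstable in the $C^\infty$ topology.
\end{remark}

\begin{remark}
By (a), the energy density stays bounded, so there is no concentration in space. By (b) and the conservation of energy, the amount $E(u_0)-E(u_*)$ escapes to infinite frequency in finite time. The range $\sigma>1$ in (c) is optimal, since the $H^1$ norm stays bounded.
\end{remark}

\begin{remark}
The metric is constructed together with the solutions. It is smooth, but it is neither analytic nor compatible with $\omega$. We make no claim about targets of dimension less than $8$, about maps from the line, or about stability of the blow-up.
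\end{remark}

\subsection{Main ideas of Theorem \ref{T1}}

Both theorems follow by scaling from the next statement.

\begin{Proposition}\label{main}
Let $s\ge1$ be an integer and $\epsilon_*>0$. There exists a smooth metric $g$ on $\C^4$, with $g-g_e$ supported in $\{1\le|u|\le2\}$ and $\|g-g_e\|_{C^s}\le\epsilon_*$, and a solution of (\ref{smf}) which blows up by cascade and satisfies $1\le|u|\le2$, $|\partial_xu|\le2$. Its datum is a trigonometric polynomial with $\|u_0\|_{C^s}\le2$.
\end{Proposition}

For a constant metric $\sum\lambda_\alpha|du_\alpha|^2$, the $\alpha$-th component has dispersion relation $\lambda_\alpha k^2$. Compatibility means that all $\lambda_\alpha$ equal $1$, and then three nonzero wave numbers are never resonant. Resonant triples appear as soon as $\lambda_1\ne\lambda_2$. For suitable $\lambda_1,\lambda_2$ arbitrarily close to $1$, we arrange them into a self-similar chain which carries all of its energy to infinite frequency.

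A wave of unit energy at frequency $N$ has amplitude $N^{-1}$. A cubic term of the energy with coefficient $N^{-1}$ therefore completes a three-wave interaction in unit time. The $j$-th interaction of the chain has exponentially large frequency $N_j$, and we give it a time interval of length about $j^{-2}$. This needs a perturbation of the metric of size about $j^2/N_j$, which is switched on only during that interval. The switching is done by the components $u_3,u_4$. They are two rotating circles with slightly different speeds, so that $\arg(u_3\bar u_4)$ is a clock on the target. The perturbations occupy disjoint slabs of width about $j^{-2}$, and their sum is smooth.

The main difficulty is to control all the other interactions, for infinitely many steps of a quasilinear equation. We move the wave numbers away from their self-similar values by different powers of $j$. A Lagrange multiplier argument then shows that every unwanted resonance, of every order, is detuned by at least $N_j$. This gives an approximate solution whose error is smaller than all powers of $N_j^{-1}$. That solution parametrizes an embedded cylinder in the target, so the error can be absorbed by one more change of the metric. No stability estimate is needed.

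Several of these ideas have precedents. Cascades through generations of resonant modes go back to \cite{ckstt}, and blow-up through a sequence of designed quadratic interactions is due to Tao \cite{tao1}. The device of choosing the nonlinearity after the solution, subject to the conservation laws, is also taken from Tao \cite{tao2}. The profile expansion is of the kind used in resonant geometric optics, see Joly--M\'etivier--Rauch \cite{jmr}.

\medskip
{\it Organization.} Section 2 constructs the resonant chain. Section 3 derives the profile equation for one step, and Section 4 proves the non-resonance estimate. Section 5 solves the profile equation to all orders. Section 6 glues the steps and proves Proposition \ref{main}. Section 7 proves Theorems \ref{T1} and \ref{T2}.

\medskip
{\bf Notations.} The $C^s$ norm is the maximum of the sup norms of the derivatives of order at most $s$. For a symmetric tensor $g$ on $\C^d$, let $\cE_g(u)$ be the $L^2$ gradient of $\frac12\int g(\partial_xu,\partial_xu)dx$ with respect to $\langle\cdot,\cdot\rangle$. It is linear in $g$. If $g=\langle G\cdot,\cdot\rangle$ is a metric, then $J=iG$ and $\cE_g(u)=-G\nabla_x\partial_xu$, so (\ref{smf}) reads $i\partial_tu=\cE_g(u)$. After rescaling time by a constant $\epsilon>0$ it becomes
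\begin{align}\label{slow}
i\epsilon\,\partial_tu=\cE_g(u).
\end{align}

In Sections 2--6 the integer $s$ is fixed. We choose an integer $M$, which determines a number $q\in(0,1)$, then a number $\mu$ near $1$, and finally a large integer $j_0$. For $j\ge j_0$ we write
\begin{align}\label{par}
N=N_j=q^{-j/4},\qquad \epsilon=N_{j_0}^{-s},\qquad \rho=\epsilon/N .
\end{align}
Thus $N^{-s}\le\epsilon\le1$. Constants may depend on $s,M,\mu$, but not on $j,j_0$ or on the radii $r_3,r_4$ introduced in Section 3. For a family of numbers or functions $F$ indexed by $j$, the notation $F=\cO(N^{-L})$ means that for every $n$ there is $C$ such that
\[
\|F\|_{C^n}\le Cj^CN^{-L}\qquad\text{for all }j\ge\max(j_0,C).
\]
We call $F$ {\it negligible} if this holds for every $L$.

\section{The resonant chain}

\subsection{The self-similar chain}

Let $M\ge2$, and let $\delta\in(0,1)$ be the unique root of $\delta=(1-\delta^2)^M$. Then $\delta\to0$ as $M\to\infty$. Set
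\[
q=1-\delta^2,\qquad \lambda_1=1-\delta,\qquad\lambda_2=1+\delta,
\]
so that $\delta=q^M$. A {\it mode} has a species, which is $1$ or $2$, a real wave number, and a mass which changes as the chain proceeds. For $n\in\Z$ we introduce the modes
\[
\sA_n^\pm:\ \text{species }1,\ \text{wave number }\pm q^{-n};\qquad
\sB_n^\pm:\ \text{species }2,\ \text{wave number }\pm(1-\delta)q^{-n}.
\]
We number $\sB_n^+,\sB_n^-,\sA_n^+,\sA_n^-$ by $4n,\dots,4n+3$, and denote by $\alpha(\ell)$ and $\xi_\ell$ the species and the wave number of mode $\ell$. Distinct modes of one species have distinct wave numbers. The modes are created in this order by the reactions
\begin{align}\label{react}
\sB^{\mp}_{n-M}+\sA^\pm_{n-1}\to\sB_n^\pm\quad(\text{amount }q^{2n}),\qquad
\sA^\pm_{n-M}+\sB_n^\pm\to\sA_n^\pm\quad(\text{amount }q^{2n+1}).
\end{align}
A reaction subtracts the stated amount from the mass of each mode on the left, and gives this amount to the mode on the right. We write the reaction which creates mode $j$ as $j'+j''\to j$, in the order displayed. Then $j$ and $j'$ have the same species $\beta$, and $j''$ has the other species $\gamma$.

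\begin{Lemma}\label{chain}
Each reaction satisfies
\begin{align}\label{res}
\xi_j=\xi_{j'}+\xi_{j''},\qquad \lambda_\beta\xi_j^2=\lambda_\beta\xi_{j'}^2+\lambda_\gamma\xi_{j''}^2 .
\end{align}
Its amount equals the whole current mass of $j'$, and $q$ times the current mass of $j''$. The modes with positive mass just before reaction $j$ have indices in $(j-D,j)$, where $D=4M+4$.
\end{Lemma}

\begin{proof}
By scaling and reflection we may take $n=0$ and the upper signs. For the two reactions, (\ref{res}) reads
\begin{align*}
1-\delta&=-\delta(1-\delta)+(1-\delta^2),&(1+\delta)(1-\delta)^2(1-\delta^2)&=(1-\delta)(1-\delta^2)^2,\\
1&=\delta+(1-\delta),&(1-\delta)(1-\delta^2)&=(1+\delta)(1-\delta)^2 .
\end{align*}
Each mode is used twice. The mode $\sB_n^\pm$ is created with mass $q^{2n}$. It first gives $q^{2n+1}$ to $\sA_n^\pm$. The remainder $q^{2n}\delta^2=q^{2(n+M)}$ is exactly the amount which creates $\sB^\mp_{n+M}$. The mode $\sA_n^\pm$ is created with mass $q^{2n+1}$. It first gives $q^{2n+2}$ to $\sB_{n+1}^\pm$, and the remainder $q^{2(n+M)+1}$ creates $\sA^\pm_{n+M}$. All assertions follow.
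\end{proof}

\subsection{Integer wave numbers}

Let $S$ consist of $j$ and of the modes with positive mass just before reaction $j$. Let $S_1,S_2$ be its subsets of species $1,2$. Denote by $\be_\ell$ the basis vectors of $\Z^S$, and put
\[
\nu=\be_j-\be_{j'}-\be_{j''},\qquad\hat\xi_\ell=\xi_\ell/N .
\]
We treat the finitely many residue classes of $j$ modulo $D$ separately, and identify mode $\ell$ with $\ell-j$. Then $S$, $\nu$, $\hat\xi$ and the masses multiplied by $N^2$ do not depend on $j$.

The quotients $\sum_\ell m_\ell\lambda_{\alpha(\ell)}\hat\xi_\ell^2/(m\cdot\hat\xi)^2$, for $m\in\Z^S$ with $m\cdot\hat\xi\ne0$, form a countable set $\Sigma$. We choose $\mu$, as close to $1$ as we wish, such that
\begin{align}\label{mu}
\mu\notin\Sigma,\qquad \mu+N_n^{-s}\notin\Sigma\quad\text{for all }n\ge1,
\end{align}
and we set $\lambda_3=\mu$, $\lambda_4=\mu+\epsilon$.

The wave numbers actually used are the integers
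\[
k_\ell=\lfloor\xi_\ell\rfloor+\ell^{\,1+(\ell\bmod D)},\qquad\ell\ge1 .
\]
Put $\eta_\ell=k_\ell-\xi_\ell$ and $\hat k_\ell=k_\ell/N$. For $\ell\in S$, the numbers $\eta_\ell$ are $\cO(1)$, and they are asymptotic to pairwise distinct positive powers of $j$. Hence
\begin{align}\label{generic}
|\mathcal L(\eta)|\to\infty\ \text{ as }j\to\infty,\quad\text{for every nonzero linear form $\mathcal L$ on }\R^S .
\end{align}

We restore the resonance by changing $\lambda_1$ slightly. Let $p=\nu\cdot k=\nu\cdot\eta=\cO(1)$ and
\[
\Gamma(k,a)=a\sum_{\ell\in S_1}\nu_\ell k_\ell^2+\lambda_2\sum_{\ell\in S_2}\nu_\ell k_\ell^2 .
\]
By (\ref{res}), $\Gamma(\hat\xi,\lambda_1)=0$. The derivative $\partial_a\Gamma(\hat\xi,\lambda_1)$ equals $\hat\xi_j^2-\hat\xi_{j'}^2$ or $-\hat\xi_{j''}^2$, so it is not zero. For large $j$ there is therefore a unique $a_j$ with
\begin{align}\label{aj}
\Gamma(k,a_j)=\mu p,\qquad\text{and}\qquad a_j=\lambda_1+\cO(N^{-1}).
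\end{align}
We use these numbers for $j\ge j_0$, and we put $a_{j_0-1}=\lambda_1$.

\section{The profile equation}

Let $t_j=-1/j$. We call $[t_j,t_{j+1}]$ {\it stage} $j$ and divide it into two equal {\it steps}. In the {\it tuning step} the coefficient of $|du_1|^2$ moves from $a_{j-1}$ to $a_j$. In the {\it merging step} reaction $j$ takes place. Let $I$ be one of these steps and $I'$ its middle half. Cutoff functions adapted to $I'$ are $\cO(1)$, because $|I|\sim j^{-2}$.

In a tuning step, let $a(t)=a_{j-1}+(a_j-a_{j-1})\chi(t)$, where $\chi$ is such a cutoff which rises from $0$ to $1$ inside $I'$. In a merging step, let $a(t)=a_j$. In both cases $\Lambda(t):=N(a(t)-\lambda_1)=\cO(1)$. Define
\[
\Omega_\ell=a(t)k_\ell^2\quad(\ell\in S_1),\qquad\Omega_\ell=\lambda_2k_\ell^2\quad(\ell\in S_2),
\]
and introduce the phases
\begin{align}\label{phases}
\vartheta_\ell(t,x)=k_\ell x-\frac1\epsilon\int^t\Omega_\ell\,dt+\text{const},\qquad
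\varphi_\alpha(t,x)=x-\frac{\lambda_\alpha}{\epsilon}t+\text{const}\quad(\alpha=3,4).
\end{align}
The additive constants are arbitrary for now. We have $\varphi_3-\varphi_4=t+b$ for a constant $b$. In a merging step, (\ref{aj}) gives $\nu\cdot\vartheta=p\varphi_3+b'$ for a constant $b'$.

On the target we use the coordinates
\[
\tau=\arg(u_3\bar u_4),\qquad\theta=\arg u_3,\qquad Y=(u_1,u_2,|u_3|-1,|u_4|-1)
\]
in the tube $\{|Y|<\frac14\}$, which is contained in $\{1<|u|<2\}$. Let $g_a=a|du_1|^2+\sum_{\alpha=2}^4\lambda_\alpha|du_\alpha|^2$. The metric of the step $I$ is
\begin{align}
g^I&=g_{a(\tau-b)}&&\text{(tuning)},\label{gT}\\
g^I&=g_{a_j}+\frac2N\Re\Big[e^{i(p\theta+b')}u_\gamma\big(\kappa(\tau-b)|du_\beta|^2+\epsilon^2f(\tau-b)\,d\theta^2\big)\Big]&&\text{(merging)}.\label{gM}
\end{align}
The {\it controls} $\kappa,f\in C_c^\infty(I';\C)$ are unknowns.

Given radii $r_3,r_4\in[\frac12,2]$, we look for a profile $U:I\times\T^S\to\C^4$ and set
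\begin{align}\label{ansatz}
u_\alpha=\rho\,U_\alpha(t,\vartheta(t,x))\quad(\alpha=1,2),\qquad
u_\alpha=e^{i\varphi_\alpha}Z_\alpha(t,\vartheta(t,x)),\quad Z_\alpha=r_\alpha+\rho\,U_\alpha\quad(\alpha=3,4).
\end{align}
On profiles, $\partial_x$ acts as $N\partial_*$, where $\partial_*=\hat k\cdot\partial_\vartheta$. So $\partial_xu_\alpha=\epsilon\,\partial_*U_\alpha$ for $\alpha=1,2$. Along (\ref{ansatz}), the quantities $\tau-b$, $\partial_x\theta$ and, in a merging step, $e^{i(p\theta+b')}$ are respectively
\[
\tilde t=t+\arg Z_3-\arg Z_4,\qquad\Xi=1+\epsilon\Im\frac{\partial_*U_3}{Z_3},\qquad\Theta=e^{i\nu\cdot\vartheta}\Big(\frac{Z_3}{|Z_3|}\Big)^p .
\]
Let $\cD$ be the operator which multiplies the coefficient of $e^{im\cdot\vartheta}$ in $U_\alpha$ by
\begin{align}\label{div}
\cD_1(m)=m\cdot\Omega-a(t)(m\cdot k)^2,\qquad\cD_2(m)=m\cdot\Omega-\lambda_2(m\cdot k)^2,\qquad
\cD_\alpha(m)=m\cdot\Omega-\lambda_\alpha(m\cdot k)(m\cdot k+2),
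\end{align}
the last formula being for $\alpha=3,4$. Write $X=U$ in a tuning step and $X=(U,\kappa,f)$ in a merging step. Substituting (\ref{ansatz}), we find that the $\alpha$-th component of $i\epsilon\partial_tu-\cE_{g^I}(u)$ is $\epsilon\rho\,\cR_\alpha(X)$ for $\alpha=1,2$, and $\epsilon\rho\,e^{i\varphi_\alpha}\cR_\alpha(X)$ for $\alpha=3,4$, where
\begin{align}\label{R}
\cR(X)=i\partial_tU+\epsilon^{-1}\cD U-F(X).
\end{align}
In a tuning step $F_2=0$, and
\begin{align}\label{FT}
F_1=-\partial_*\Big(\frac{\Lambda(\tilde t)-\Lambda(t)}{\rho}\,\partial_*U_1\Big),\qquad
F_3=\frac{i\Lambda'(\tilde t)}{2\bar Z_3}|\partial_*U_1|^2,\qquad F_4=-\frac{i\Lambda'(\tilde t)}{2\bar Z_4}|\partial_*U_1|^2 .
\end{align}
In a merging step, put $W=\kappa(\tilde t)|\partial_*U_\beta|^2+f(\tilde t)\Xi^2$, and define $W'$ in the same way with $\kappa',f'$. Then
\begin{align}\label{FM}
\begin{aligned}
F_\beta&=-2\partial_*\big(\Re(\kappa(\tilde t)\Theta U_\gamma)\,\partial_*U_\beta\big),\qquad F_\gamma=\overline{\Theta W},\qquad
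F_4=-\frac{i\rho}{\bar Z_4}\Re(\Theta U_\gamma W'),\\
F_3&=\frac{i}{\bar Z_3}\Big[\rho\Re\big(\Theta U_\gamma(ipW+W')\big)-2\epsilon\,\partial_*\big(\Xi\Re(f(\tilde t)\Theta U_\gamma)\big)\Big].
\end{aligned}
\end{align}
The constants in (\ref{phases}) do not appear in these formulas. Note also that $F$ is the $L^2(\T^S)$ gradient, with respect to $U$, of
\begin{align}\label{H}
\mathcal H=\int_{\T^S}\frac{\Lambda(\tilde t)-\Lambda(t)}{2\rho}|\partial_*U_1|^2d\vartheta\quad\text{(tuning)},\qquad
\mathcal H=\int_{\T^S}\Re(\Theta U_\gamma W)\,d\vartheta\quad\text{(merging)}.
\end{align}

\begin{Definition}
A harmonic $(\alpha,m)\in\{1,2,3,4\}\times\Z^S$ stands for the term $e^{im\cdot\vartheta}$ in $U_\alpha$. It is admissible if
\begin{align}\label{charge}
\sum_{\ell\in S_\iota}m_\ell=\mathbf 1_{\alpha=\iota}\qquad\text{for }\iota=1,2 .
\end{align}
In a tuning step we require in addition that $m$ vanishes on $S_2$ if $\alpha\neq2$, and that $m$ is a basis vector if $\alpha=2$.

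The principal harmonics are $(\alpha(\ell),\be_\ell)$ for $\ell\in S$, together with $(3,0)$ and $(4,0)$. Their coefficients are denoted by $z_\ell$, $y_3$, $y_4$. The resonant harmonics are the principal ones and, in a merging step, $(\gamma,-\nu)$. We denote by $\Pi$ the projection onto the resonant harmonics.
\end{Definition}

The symbol of $\cD$ vanishes on the principal harmonics.

\begin{Lemma}\label{taylor}
If $X=\cO(1)$, then for every $L$
\[
F(X)=\sum_{n=0}^L\rho^nF^n(X)+\cO(N^{-L-1}).
\]
Each $F^n$ is a polynomial in $U,\partial_*U,\partial_*^2U$, $e^{i\nu\cdot\vartheta}$, in $\Lambda',\kappa,f$ and their derivatives at $t$, and in the complex conjugates of these quantities. Its coefficients are $\cO(1)$. The function $F^n(X)$ vanishes for $t\notin I'$, and it is an admissible trigonometric polynomial whenever $U$ is one.
\end{Lemma}

\begin{proof}
Apply Taylor's formula in $\rho$ to (\ref{FT}) and (\ref{FM}), keeping $\epsilon$ as an independent parameter, and use $\rho\le N^{-1}$, $p=\cO(1)$. Every resulting monomial contains one of $\Lambda',\kappa,f$, a derivative of one of them, or a conjugate. This gives the support property.

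Condition (\ref{charge}) says that adding a number $c$ to all $\vartheta_\ell$ with $\ell\in S_\iota$ multiplies $U_\iota$ by $e^{ic}$ and leaves the other components unchanged. For such $U$, these translations leave $\tilde t$, $\Xi$, $W$, $W'$ and $\Theta U_\gamma$ unchanged. Hence $F$, and each $F^n$, transforms like $U$. Finally, (\ref{FT}) involves neither $U_2$ nor $\Theta$, so the additional requirement in a tuning step is preserved.
\end{proof}

\section{Non-resonance at all orders}

\begin{Lemma}\label{nonres}
Let $(\alpha,m)$ be a fixed harmonic which is admissible and not resonant. Then $\cD_\alpha(m)\neq0$ on $I$ for large $j$, and
\[
\frac1{\cD_\alpha(m)}=\cO(N^{-1}).
\]
If $\alpha\in\{3,4\}$, then also $m\cdot\Omega/\cD_\alpha(m)=\cO(1)$.
\end{Lemma}

\begin{proof}
We have $\partial_t\cD_\alpha(m)=\cO(N)$. So for the first assertion it suffices to show $|\cD_\alpha(m)|\ge N$ for large $j$. Write $K=m\cdot\hat\xi$ and $v_\ell=\lambda_{\alpha(\ell)}\hat\xi_\ell\ne0$.

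{\bf Step 1. A criterion.} Let $\Delta(k,a)$ be a polynomial which is homogeneous quadratic in $k$ and affine in $a$. Denote by $d\Delta$ its differential at $(\hat\xi,\lambda_1)$, and let $\Lambda_j=N(a_j-\lambda_1)$. Then
\[
\Delta(k,a_j)=N^2\Delta(\hat\xi,\lambda_1)+N\,d\Delta(\eta,\Lambda_j)+\cO(1).
\]
For $\Delta=\Gamma$, this and (\ref{aj}) give $d\Gamma(\eta,\Lambda_j)=\cO(N^{-1})$. Let $\zeta$ be the value of $\partial_a\Delta/\partial_a\Gamma$ at $(\hat\xi,\lambda_1)$. Then $d\Delta-\zeta d\Gamma$ is a linear form in $\eta$ alone, and (\ref{generic}) shows that
\begin{align}\label{crit}
|\Delta(k,a_j)|/N\to\infty\quad\text{unless}\quad d\Delta=\zeta\,d\Gamma .
\end{align}
In the same way, a quadratic form $\Delta(k)$ satisfies
\begin{align}\label{crit2}
|\Delta(k)|/N\to\infty\quad\text{unless}\quad d\Delta=0 .
\end{align}

{\bf Step 2. The components $\alpha=3,4$.} Suppose first that $K\ne0$. Then
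\[
\cD_\alpha(m)=N^2\Big(\sum_\ell m_\ell\lambda_{\alpha(\ell)}\hat\xi_\ell^2-\lambda_\alpha K^2\Big)+\cO(N).
\]
By (\ref{mu}), the bracket is nonzero for each $j_0$ and has a nonzero limit as $j_0\to\infty$. So it is bounded away from zero, uniformly in $j_0$. Hence $1/\cD_\alpha(m)=\cO(N^{-2})$, and both assertions follow.

Suppose now that $K=0$. Then $m\cdot k=\cO(1)$ and $\cD_\alpha(m)=m\cdot\Omega+\cO(1)$. Both assertions follow if $|m\cdot\Omega|/N\to\infty$. In a tuning step, $m\cdot\Omega=a(t)\sum m_\ell k_\ell^2$, and (\ref{crit2}) applies because $m\ne0$. In a merging step we apply (\ref{crit}) to $\Delta=m\cdot\Omega$. The exceptional case would give $m_\ell v_\ell=\zeta\nu_\ell v_\ell$ for all $\ell$, that is $m=\zeta\nu$. Since $\sum_{S_\gamma}\nu_\ell=-1$, (\ref{charge}) would then force $m=0$, which is resonant.

{\bf Step 3. The components $\alpha=1,2$ in a tuning step.} Only $\alpha=1$ has to be considered, and
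\[
\cD_1(m)=a(t)\Big(\sum_{\ell\in S_1}m_\ell k_\ell^2-(m\cdot k)^2\Big).
\]
The exceptional case of (\ref{crit2}) gives $m_\ell(\hat\xi_\ell-K)=0$ for all $\ell\in S_1$. Then at most one $m_\ell$ is nonzero, and (\ref{charge}) shows that $(1,m)$ is principal.

{\bf Step 4. The components $\alpha=1,2$ in a merging step.} Apply (\ref{crit}) to $\Delta=\cD_\alpha(m)$, and suppose that $d\Delta=\zeta d\Gamma$. Put $v=\lambda_\alpha K$. The $k_\ell$-derivatives, and the $a$-derivative multiplied by $\lambda_1$, give
\begin{align}
(m_\ell-\zeta\nu_\ell)v_\ell&=m_\ell v\qquad(\ell\in S),\label{L1}\\
\sum_{\ell\in S_1}(m_\ell-\zeta\nu_\ell)v_\ell\hat\xi_\ell&=\mathbf 1_{\alpha=1}\,vK.\label{L2}
\end{align}
If $v=0$, then $m=\zeta\nu$. The entries of $\nu$ sum to $0$ on $S_\beta$ and to $-1$ on $S_\gamma$. So (\ref{charge}) gives $(\alpha,m)=(\gamma,-\nu)$, which is resonant.

If $v\ne0$, inserting (\ref{L1}) in (\ref{L2}) gives $\sum_{S_1}m_\ell\hat\xi_\ell=\mathbf 1_{\alpha=1}K$. Subtracting this from $m\cdot\hat\xi=K$ gives $\sum_{S_2}m_\ell\hat\xi_\ell=\mathbf 1_{\alpha=2}K$. Now sum (\ref{L1}) over $S_\gamma$ and use (\ref{charge}):
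\[
-\zeta v_{j''}=\sum_{\ell\in S_\gamma}m_\ell(v_\ell-v)=\mathbf 1_{\alpha=\gamma}(\lambda_\gamma K-v)=0 .
\]
So $\zeta=0$, and (\ref{L1}) says that $v_\ell=v$ whenever $m_\ell\neq0$. Thus $m$ has at most one nonzero entry in each species. By (\ref{charge}), $(\alpha,m)$ is principal. Hence the exceptional case does not occur for non-resonant harmonics.
\end{proof}

\section{Approximate solutions on one step}

\subsection{The resonant system}

We first solve $\Pi(i\partial_tU-F^0(X))=0$ for a profile $U$ containing only principal harmonics. At the left end of $I$ we prescribe $y_3=y_4=0$, and $z_\ell$ equal to $N$ times the square root of the mass of mode $\ell$ before reaction $j$. In particular $z_j=0$ there.

In a tuning step, (\ref{FT}) gives
\begin{align}\label{RT}
i\dot z_\ell=\Lambda'\hat k_\ell^2\Im\Big(\frac{y_3}{r_3}-\frac{y_4}{r_4}\Big)z_\ell\quad(\ell\in S_1),\qquad
r_3\dot y_3=-r_4\dot y_4=\frac{\Lambda'}2\sum_{\ell\in S_1}\hat k_\ell^2|z_\ell|^2,
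\end{align}
and $\dot z_\ell=0$ for $\ell\in S_2$. The solution has constant $z_\ell$ and real $y_3,y_4$.

In a merging step, $\Xi=1$ for such a profile. Write $\hat k_j\hat k_{j'}\kappa=ic$. Then (\ref{FM}) gives
\begin{align}\label{RM}
\dot z_j=c\,z_{j'}z_{j''},\qquad\dot z_{j'}=-\bar c\,\bar z_{j''}z_j,\qquad\dot z_{j''}=-\bar c\,\bar z_{j'}z_j,\qquad
f+\kappa\sum_{\ell\in S_\beta}\hat k_\ell^2|z_\ell|^2=0,
\end{align}
and the remaining principal coefficients are constant. The last equation is the one for the harmonic $(\gamma,-\nu)$. Let $A\sim1$ be the initial value of $z_{j'}$. By Lemma \ref{chain}, that of $z_{j''}$ is $Aq^{-1/2}$. Let $\phi=\cO(1)$ increase from $0$ to $\pi/2$ inside the left half of $I'$. Then
\begin{align}\label{explicit}
z_j=A\sin\phi,\qquad z_{j'}=A\cos\phi,\qquad z_{j''}=A\sqrt{q^{-1}-\sin^2\phi},\qquad c=\dot\phi/z_{j''}
\end{align}
solve the first three equations, and the fourth defines $f$.

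In both cases we denote the solution by $X^0$ and its profile by $U^0$. We have $X^0=\cO(1)$ and $\sum_\ell|z_\ell|^2\sim1$ on $I$.

We call a variation $V$ of $X$ a {\it correction} if its profile is an admissible trigonometric polynomial and
\begin{itemize}
\item $V$ vanishes to the left of $I'$;
\item to the right of $I'$ its controls vanish, and its profile is principal with constant coefficients;
\item in a merging step, its coefficient $z_{j'}$ vanishes to the right of $I'$.
\end{itemize}

\begin{Lemma}\label{lin}
Let $P=\Pi P=\cO(N^{-L})$ be supported in $I'$. There is a correction $V=\cO(N^{-L})$ with principal profile $\check U$ such that
\[
\Pi\big(i\partial_t\check U-dF^0(X^0)V\big)=P .
\]
\end{Lemma}

\begin{proof}
This is the linearization of (\ref{RT}) or (\ref{RM}) at $X^0$, with a source. We mark the variations by a check, and solve with zero data at the left end of $I$.

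In a tuning step, $y_3,y_4$ are real along $X^0$, and the linearized system is triangular. One obtains first $\Im\check y_3,\Im\check y_4$, then the $\check z_\ell$, and then $\Re\check y_3,\Re\check y_4$, each by one integration. The bounds follow.

In a merging step, first take $\check c=0$. The coefficients of the linear system for $\check z$ are $\cO(1)$ and are bounded pointwise by $C|c(t)|$, where $\int|c|\,dt\le C$. By Gronwall's inequality and differentiation of the system, the solution is $\cO(N^{-L})$. Next let $\psi=\cO(1)$ have integral one and be supported in the right half of $I'$. There $c=0$ and $z_{j'}=0$. So adding the control $\check c=c_*\psi$, $c_*\in\C$, changes only the equation for $\check z_{j'}$. It changes the final value of $\check z_{j'}$ by $-\bar c_*A^2\sqrt{q^{-1}-1}$. A suitable $c_*=\cO(N^{-L})$ makes this final value zero. Finally, the equation for the harmonic $(\gamma,-\nu)$ determines $\check f$, which is supported in $I'$.
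\end{proof}

\subsection{Solution to all orders}

\begin{Proposition}\label{step}
Let $j_0$ be large. For every step $I$ and all $r_3,r_4\in[\frac12,2]$ there is $X=X^0+\cO(N^{-1})$ with the following properties.
\begin{itemize}
\item[(i)] $X-X^0$ is a correction, and $\cR(X)$ is negligible.
\item[(ii)] For $\alpha=3,4$, we have $\partial_*U_\alpha=\cO(N^{-1})$ and $\Omega\cdot\partial_\vartheta U_\alpha=\cO(1)$.
\item[(iii)] To the right of $I'$, the numbers $|z_\ell|^2/N^2$ are exactly the masses of the chain: those before reaction $j$ in a tuning step, and those after reaction $j$ in a merging step.
\end{itemize}
\end{Proposition}

\begin{proof}
{\bf Step 1. Iteration.} We construct corrections $V^0=\cO(N^{-1})$ and $V^L=\cO(N^{-L})$, $L\ge1$, such that
\begin{align}\label{ind}
\cR(X^{(L)})=\cO(N^{-L-1}),\qquad X^{(L)}=X^0+V^0+\dots+V^L .
\end{align}
Each $V^L$ is defined for $j$ larger than a constant depending on $L$, and involves a finite set of harmonics independent of $j$.

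Suppose that the residual of some $X=\cO(1)$ is $P+\cO(N^{-L-1})$, where $P=\cO(N^{-L})$ is supported in $I'$ and involves a fixed finite set of admissible non-resonant harmonics. By Lemma \ref{nonres},
\begin{align}\label{nr}
V=-\epsilon\,\cD^{-1}P=\cO(N^{-L-1}).
\end{align}
Adding $V$ to the profile cancels $P$ in (\ref{R}). The new terms $i\partial_tV$ and $F(X)-F(X+V)$ are $\cO(N^{-L-1})$.

By Lemma \ref{taylor} and the choice of $X^0$, this applies to $X^0$ with $L=0$, and it gives $V^0$. Now let $L\ge1$, and assume (\ref{ind}) for $L-1$. Let $P$ be the residual of $X^{(L-1)}$ with $F$ replaced by $\sum_{n\le L}\rho^nF^n$. It is an admissible trigonometric polynomial supported in $I'$, and $P=\cO(N^{-L})$. Let $V$ be given by Lemma \ref{lin} with source $-\Pi P$. Since $X^{(L-1)}-X^0=\cO(N^{-1})$ and $2L\ge L+1$,
\[
F(X^{(L-1)}+V)-F(X^{(L-1)})=dF^0(X^0)V+\cO(N^{-L-1}).
\]
Also, $\cD$ annihilates the profile of $V$. Up to $\cO(N^{-L-1})$, the residual of $X^{(L-1)}+V$ is therefore a trigonometric polynomial of size $\cO(N^{-L})$, supported in $I'$, with only admissible non-resonant harmonics. We remove it by (\ref{nr}), and let $V^L$ be the sum of the two corrections.

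{\bf Step 2. Borel summation.} Let $L(j)\to\infty$ so slowly that, for $1\le L\le L(j)$, the correction $V^L$ is defined and satisfies $\|V^L\|_{C^L}\le N^{-L+1/2}$. Put $X=X^{(L(j))}$. Then $X-X^{(L)}=\cO(N^{-L-1})$ for every fixed $L$. The operator $\epsilon^{-1}\cD$ is a second order differential operator with coefficients $\cO(N^{s+2})$. So (\ref{ind}) gives $\cR(X)=\cO(N^{s+1-L})$ for every $L$. This proves (i).

The non-principal part of $U$ is $V^0+\cO(N^{-2})$. For $\alpha=3,4$, the principal part of $U_\alpha$ does not depend on $\vartheta$. Thus (ii) follows from (\ref{nr}), from the two assertions of Lemma \ref{nonres}, and from $\Omega=\cO(N^2)$.

{\bf Step 3. The final masses.} We use the Manley--Rowe relations of the profile equation. Let $w\in\R^S$, with $w\cdot\nu=0$ in the case of a merging step. The functional (\ref{H}) is invariant under translation of $U$ in the direction $w$, and $\cD$ has a real symbol. Hence
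\[
\frac{d}{dt}\int_{\T^S}\langle-iw\cdot\partial_\vartheta U,U\rangle\,d\vartheta
=2\int_{\T^S}\langle w\cdot\partial_\vartheta U,i\partial_tU\rangle\,d\vartheta
=2\int_{\T^S}\langle w\cdot\partial_\vartheta U,\cR(X)\rangle\,d\vartheta ,
\]
which is negligible. At both ends of $I$, the integral on the left is a fixed multiple of $\sum w_\ell|z_\ell|^2$. Up to a negligible error, the increment of the vector $(|z_\ell|^2)_{\ell\in S}$ is therefore zero in a tuning step, and a multiple of $\nu$ in a merging step. In the second case the multiple is $A^2$, because the final value of $z_{j'}$ is zero.

So (iii) holds up to negligible errors. It holds exactly for the mode whose final mass should be zero. In a merging step this is $j'$. In a tuning step it is $j$: neither $X^0$ nor (\ref{FT}) involves $\vartheta_j$, so none of the corrections does. The other final values of $|z_\ell|$ are comparable to $1$. We make them exact by multiplying $z_\ell$ by $1+c_\ell\chi(t)$, with negligible constants $c_\ell$. This preserves (i) and (ii).
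\end{proof}

\section{Proof of Proposition \ref{main}}

\subsection{Gluing of the steps}

We define an approximate solution $u$ on $[t_{j_0},0)\times\T$ by (\ref{ansatz}) and Proposition \ref{step}, one step after another. In the first step we take $r_3=r_4=1$ and $b=0$.

Near each end of a step, $u$ is a finite sum of plane waves and solves (\ref{slow}) for a constant metric $g_a$. Consecutive steps have the same value of $a$ at their common endpoint. By Proposition \ref{step}(iii), the plane waves of $u_1,u_2$ also have the same moduli there. For the new step we take as $r_\alpha$ the final value of $|Z_\alpha|$, add the final value of $\arg Z_\alpha$ to the constant in $\varphi_\alpha$, and choose the constants in the $\vartheta_\ell$ so that the phases agree. Then $u$ is smooth across the endpoint.

In one step, $r_\alpha$ and the constant in $\varphi_\alpha$ change by $\cO(N^{-1})$. These changes are summable, and their sum tends to zero as $j_0\to\infty$. For large $j_0$ the construction can therefore be continued indefinitely, with $|Y(u)|<1/16$ and $|\tau(u)|<1$. As $t\to0$,
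\begin{align}\label{limit}
u(t,x)\to u_*(x)=(0,0,c_3e^{ix},c_4e^{ix})
\end{align}
uniformly, for some $c_3,c_4\in\C$. Let $\tau_*=\arg(c_3\bar c_4)$.

\begin{Lemma}\label{embed}
For large $j_0$, the map $\Phi=(\tau(u),\theta(u))$ is a diffeomorphism of $[t_{j_0},0)\times\T$ onto $[t_{j_0},\tau_*)\times\T$. For each step $I$ it maps $I\times\T$ onto a set of the form $\tilde I\times\T$, where $\tilde I$ is an interval. On stage $j$, each derivative of $u$, $\Phi$ and $\Phi^{-1}$ is bounded by a constant times a power of $N$.
\end{Lemma}

\begin{proof}
Let $x'=x-\mu t/\epsilon$. On a step,
\[
\tau(u)=t+b+\arg Z_3-\arg Z_4,\qquad\theta(u)=x'+\text{const}+\arg Z_3 .
\]
As a function of $(t,x)$, $Z_\alpha$ satisfies
\[
\epsilon^{-1}\partial_xZ_\alpha=\partial_*U_\alpha,\qquad
\partial_tZ_\alpha=\rho\,\partial_tU_\alpha-N^{-1}\Omega\cdot\partial_\vartheta U_\alpha .
\]
By Proposition \ref{step}(ii), both expressions are bounded by $Cj^C/N$. So the Jacobian matrix of $(t,x')\mapsto(\tau,\theta)$ is uniformly close to the identity. For fixed $x'$, $\tau$ increases with $t$, and its values at the endpoints of the steps do not depend on $x'$. Hence $(\tau,x')$ are global coordinates. For fixed $\tau$, the circle map $x'\mapsto\theta$ has degree one and positive derivative. This proves the first two assertions. The last one follows from (\ref{ansatz}), the bound $\epsilon^{-1}\le N^s$ and the chain rule.
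\end{proof}

Define a tensor $g^{ap}$ on the tube $\{|Y|<\frac14\}$ by
\[
g^{ap}=g^I\ \text{ for }\tau\in\tilde I,\qquad g^{ap}=g_{\lambda_1}\ \text{ for }\tau\notin[t_{j_0},\tau_*).
\]
The endpoints of $\tilde I$ differ from those of $I+b$ by $\cO(N^{-1})$, so $I'+b$ lies in the interior of $\tilde I$. Neighboring pieces therefore equal the same constant metric near their common boundary. On the slabs of stage $j$, (\ref{gT}) and (\ref{gM}) give
\begin{align}\label{small}
g^{ap}-g_{\lambda_1}=\cO(N^{-1}).
\end{align}
All derivatives of this difference tend to zero as $\tau\to\tau_*$, so $g^{ap}$ is smooth on the whole tube.

From now on, a function of $(t,x)$ is called negligible if the family of its restrictions to the stages is negligible. Each derivative of a phase (\ref{phases}) costs only a power of $N$. So by Lemma \ref{embed} and Proposition \ref{step}(i), the error
\[
e=i\epsilon\,\partial_tu-\cE_{g^{ap}}(u)
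\]
is negligible. Since $N_j$ grows geometrically, integration over $[t,0)$ preserves negligibility.

\subsection{Removal of the error}

The only obstruction to absorbing $e$ into the metric is the conservation of momentum. Let
\[
\mathcal P(t)=\frac1{2\pi}\int_\T\langle-i\partial_xu,u\rangle\,dx ,
\]
which is close to $2$. Translation invariance gives $\int\langle\cE_g(u),\partial_xu\rangle dx=0$ for every $g$. Thus
\begin{align}\label{mom}
\mathcal P'(t)=\frac1{\pi\epsilon}\int_\T\langle e,\partial_xu\rangle\,dx .
\end{align}
So $\mathcal P$ has a limit $\mathcal P_*$ as $t\to0$, and $\mathcal P-\mathcal P_*$ is negligible. We replace $u$ by $(\mathcal P_*/\mathcal P(t))^{1/2}u$. This changes $u$ and $e$ by negligible functions, and it does not change $\Phi$. The momentum is now constant, so the integral in (\ref{mom}) vanishes.

By Lemma \ref{embed}, we may use
\[
(t,x)=\Phi^{-1}(\tau,\theta),\qquad\tilde Y=Y-Y(u(t,x))
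\]
as coordinates on the part of the tube where $t_{j_0}\le\tau<\tau_*$. In these coordinates $u(t,x)=(t,x,0)$. Write the covector $\langle e,\cdot\rangle$ along $u$ as $e_t\,dt+e_x\,dx+e_Y\cdot d\tilde Y$. Its coefficients are negligible, and $e_x=\langle e,\partial_xu\rangle$ has mean zero in $x$. Let $\partial_x^{-1}$ be the primitive with mean zero, and let $[e_t]$ be the mean of $e_t$ in $x$. Define
\[
h_0=-\partial_x^{-1}e_x-\int_t^0[e_t]\,dt,\qquad h_1=\partial_x^{-1}(\partial_th_0-e_t).
\]
The second formula makes sense because $\partial_th_0$ has mean $[e_t]$. Consider the quadratic form
\[
h=2\big(h_0+e_Y\cdot\tilde Y\big)dx^2+2h_1\,dx\,dt .
\]
At the loop $x\mapsto(t,x,0)$, the first variation of $\frac12\int h(\partial_xu,\partial_xu)dx$ in the direction $(w^t,w^x,w^Y)$ is
\[
\int_\T\big(\partial_th_0\,w^t+\partial_xh_0\,w^x+e_Y\cdot w^Y+2h_0\,\partial_xw^x+h_1\partial_xw^t\big)dx
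=\int_\T\big(e_tw^t+e_xw^x+e_Y\cdot w^Y\big)dx .
\]
This means $\cE_h(u)=e$, that is
\begin{align}\label{exact}
i\epsilon\,\partial_tu=\cE_{g^{ap}+h}(u).
\end{align}

We multiply $h$ by a cutoff in $t$ which rises from $0$ to $1$ inside the first step, and extend it by zero for $\tau\notin[t_{j_0},\tau_*)$. Then (\ref{exact}) still holds for $t\ge t_{j_0+1}$. By the bounds in Lemma \ref{embed}, $h$ is negligible also in the original coordinates of $\C^4$. Hence it is smooth on the tube.

Finally, let $\chi_0(Y)$ be a fixed cutoff supported in $\{|Y|<\frac14\}$ and equal to $1$ for $|Y|\le\frac18$. Set
\[
g=g_e+\chi_0(Y)\,(g^{ap}+h-g_e).
\]
By (\ref{small}),
\[
\|g-g_e\|_{C^s}\le C_s\big(\delta+|\mu-1|+\epsilon\big)+C\sup_{j\ge j_0}j^CN_j^{-1},
\]
where $C_s$ depends only on $s$. We choose $M$ large, then $\mu$ close to $1$, and then $j_0$ large. In this way $g$ is a metric with $\|g-g_e\|_{C^s}\le\epsilon_*$. Near the image of $u$ it equals $g^{ap}+h$. So $(t,x)\mapsto u(t_{j_0+1}+\epsilon t,x)$ is a smooth solution of (\ref{smf}) on $[0,T)$, where $T=1/(\epsilon(j_0+1))$.

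\subsection{End of the proof}

The datum $u(t_{j_0+1})$ is a trigonometric polynomial. Its last two components are multiples of $e^{ix}$, with moduli tending to $1$ as $j_0\to\infty$. Its first two components have $C^s$ norm at most $C\epsilon N_{j_0}^{s-1}=C/N_{j_0}$. Thus $\|u_0\|_{C^s}\le2$ for large $j_0$. In the same way, (\ref{ansatz}) and Proposition \ref{step} show that $|\partial_xu|$ is uniformly close to $\sqrt2$. This gives $|\partial_xu|\le2$, and in particular (a) of Definition \ref{def}.

On stage $j$ we have $U=U^0+\cO(N^{-1})$, and the $k_\ell$ within one species are distinct. So at each time one of $u_1,u_2$ has a Fourier coefficient of modulus at least $c\,\epsilon/N$, at a wave number of size comparable to $N$. Hence
\begin{align}\label{lower}
\|(u_1,u_2)(t)\|_{\dot H^\sigma}\ge c_\sigma\,\epsilon\,N_j^{\sigma-1}\qquad(t_j\le t\le t_{j+1},\ \sigma\ge1).
\end{align}
Since $N_j=q^{-j/4}$ and $j\ge|t|^{-1}-1$, this proves (c).

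By (\ref{limit}) and (a), $\partial_xu(t)$ converges weakly in $L^2$ to $\partial_xu_*$. Conservation of energy then gives, as $t\to0$,
\[
E(u_0)=E(u(t))=E(u_*)+\frac12\int_\T g_{u_*}\big(\partial_x(u-u_*),\partial_x(u-u_*)\big)dx+o(1).
\]
The first two components of $u_*$ vanish. So by (\ref{lower}) with $\sigma=1$, the integral is bounded below by a positive constant. This proves (b) and completes the proof of Proposition \ref{main}. \hfill$\square$

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\epsilon_*$ is small. Let first $d=4$, and put $R_n=4^{-n}\epsilon_*$ for $n\ge1$. Apply Proposition \ref{main} with $s+n$ in place of $s$ and $2^{-n}\epsilon_*R_n^{s+n}$ in place of $\epsilon_*$. Let $G_n$ be the matrix of the resulting metric, and $\tilde u^{(n)}$ the resulting solution. Define $g$ by the matrix
\[
G(u)=\mathrm{Id}+\sum_{n\ge1}\big(G_n(u/R_n)-\mathrm{Id}\big).
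\]
The $n$-th term has $C^{s+n}$ norm at most $2^{-n}\epsilon_*$. So $g$ is a smooth metric with $\|g-g_e\|_{C^s}\le\epsilon_*$. The terms are supported in the disjoint shells $\{R_n\le|u|\le2R_n\}$. Therefore $u^{(n)}=R_n\tilde u^{(n)}$ solves (\ref{smf}) for $g$ and blows up by cascade. Moreover, $\|u_0^{(n)}\|_{C^{s+n}}$, $|u^{(n)}|$ and $|\partial_xu^{(n)}|$ are at most $2R_n$.

If $d>4$, write $\C^d=\C^4\times\C^{d-4}$. Fix a cutoff on $\C^{d-4}$ which equals $1$ near the origin and is supported in the ball of radius $\epsilon_*/2$. Multiply by it the perturbation just constructed, taken with a sufficiently small value of $\epsilon_*$. The solutions above, extended by zero components, are still solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $g_0$ is compatible, there is a Darboux chart centered at $Q$ in which $g_0=g_e+O(|u|^n)$ with $n=1$.

If $g_0$ is K\"ahler near $Q$, we can take $n=2$. Indeed, in holomorphic normal coordinates both $g_0$ and $\omega$ differ from the standard forms by $O(|u|^2)$. The difference of the symplectic forms has a primitive of size $O(|u|^3)$. Moser's method then gives Darboux coordinates which differ from the normal ones by $O(|u|^3)$.

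Let $\chi_1\in C_c^\infty(\C^d;[0,1])$ equal $1$ on the unit ball, and set $g_1=g_0+\chi_1(u/R)(g_e-g_0)$. For small $R$ this is a metric, it equals $g_0$ outside $\mathcal V$, and
\[
\|g_1-g_0\|_{C^{n-1,\sigma}}\le CR^{1-\sigma}.
\]
If $g_0$ is flat K\"ahler near $Q$, we can choose the chart so that $g_0=g_e$, and then $g_1=g_0$. In all cases $g_1=g_e$ on $\{|u|\le R\}$. Add to $g_1$ the perturbation of Theorem \ref{T1}, with $s$ large and $\epsilon_*<R$ small. For large $n$, the solutions $u^{(n)}$ of that theorem stay in $\{|u|<R\}$, and so they solve (\ref{smf}) in $\mathcal N$.
\end{proof}

\section*{Appendix A}

We prove that smooth solutions of (\ref{smf}) are unique, for an arbitrary smooth metric on $\C^d$. Let $u,\tilde u$ be smooth solutions on $[0,T']\times\T$ with the same datum, and let $w=u-\tilde u$. Then $i\partial_tw=\mathcal A(t)w$, where $\mathcal A(t)$ is the average of the Hessian of $E$ over the segment joining $\tilde u(t)$ to $u(t)$. This operator is symmetric for the real $L^2$ product $(\cdot,\cdot)$, and
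\[
(\mathcal Aw,w)=\int_\T\big(\langle B_2\partial_xw,\partial_xw\rangle+\langle B_1w,\partial_xw\rangle+\langle B_0w,w\rangle\big)dx .
\]
The matrices $B_n(t,x)$ are smooth. The matrix $B_2$ is an average of values of $G$, so it is positive definite. For a large constant $C_0$, the quantity
\[
\mathcal Q(t)=(\mathcal Aw,w)+C_0\|w\|_{L^2}^2
\]
is therefore comparable to $\|w\|_{H^1}^2$. Since $(\mathcal Aw,\partial_tw)=(\mathcal Aw,-i\mathcal Aw)=0$, we have
\[
\mathcal Q'(t)=((\partial_t\mathcal A)w,w)+2C_0(\mathcal Aw,iw)\le C\|w\|_{H^1}^2 .
\]
Gronwall's inequality gives $w=0$. The same argument applies in a Darboux ball. By continuity in time, it gives uniqueness for the solutions of Theorem \ref{T2}.

\end{document}
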